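\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{globalform}{Theorem 2$'$}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\spn}{\operatorname{span}}

\title[Low $M^*$-estimate for quasi-convex bodies]
{A short proof of the ``low $M^*$-estimate'' for quasi-convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Litvak, Milman and Pajor on
proportional projections and sections of $p$-convex bodies. The
projection theorem follows from the Blaschke--Santal\'o inequality and
one reflection, and the section theorem from a comparison of two
volumes. No nets, covering estimates or iteration are needed. Both
theorems are obtained with the optimal dependence on the codimension.
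\end{abstract}

\maketitle

\section{Introduction and notation}

We write $|\cdot|$ for the Euclidean norm, $D_d$ for the Euclidean unit
ball of $\R^d$, $D=D_n$, and $\sigma$ for the uniform probability measure
on a sphere. A \emph{body} is a compact set $K$ which contains the origin
in its interior and is star-shaped about it. Bodies are symmetric unless
we say otherwise. The gauge of $K$ is $\|\cdot\|=\|\cdot\|_K$, and its
polar is $K^\circ$. For $K\subset\R^n$ put
$$
M_K=\int_{S^{n-1}}\|x\|\,d\sigma(x),\qquad
\widetilde M_K=\frac1{\vol K}\int_K|x|\,dx .
$$
A standard Gaussian vector $g$ in $\R^n$ satisfies
$\E\|g\|=M_K\,\E|g|\le\sqrt n\,M_K$.

Let $0<p\le1$. The body $K$ is \emph{$p$-convex} if
$\alpha K+\beta K\subset K$ whenever $\alpha,\beta>0$ and
$\alpha^p+\beta^p=1$. Then $\|x+y\|^p\le\|x\|^p+\|y\|^p$, and the gauge is
continuous. By the Aoki--Rolewicz theorem (see [KPR]), every quasi-convex
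body is equivalent to a $p$-convex one, with $p$ and the equivalence
constant depending only on the constant of quasi-convexity.

Milman's low $M^*$-estimate [M], in the sharp form of [PT] and [G], bounds
the diameter of a proportional section of a convex body. By duality it
also bounds the inradius of a proportional projection. Without convexity
these are separate problems, and Litvak, Milman and Pajor solved both
([LMP], Theorems 2, 2$'$ and 3 of the arXiv version).

\begin{theorem}[{[LMP]}]
Let $0<\lambda<1$, let $n$ be large enough, and let $K\subset\R^n$ be a
$p$-convex body. Put $A_p=(2/p)^{C/p}$, where $C$ is an absolute constant.
\begin{itemize}
\item[(a)] Some orthogonal projection $P$ of rank $[\lambda n]$ satisfies
$$PD\subset A_p(1-\lambda)^{-1-1/p}M_K\,PK .$$
\item[(b)] Some orthogonal operator $U$ satisfies
$D\subset A_pM_K(K+UK)$.
\item[(c)] On some subspace of dimension $[\lambda n]$,
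$$|x|\le A_p(1-\lambda)^{-1/2-1/p}\widetilde M_K\,\|x\| .$$
\end{itemize}
\end{theorem}

The proof of (a) in [LMP] has three parts. A dual Sudakov inequality for
non-convex bodies, proved by Talagrand's method, gives a net. The
Johnson--Lindenstrauss lemma [JL] gives a projection that shrinks every
point of the net. A successive approximation then removes the net. The
proof of (c) uses a second covering estimate, and [JL] again. One can now
also reduce (a) to the convex case through the solution of Talagrand's
convexity problem [HST], but that is a much deeper result.

In this note we prove all three statements directly, for every $n$. The
constant $A_p$ becomes $C^{1/p}$, and the powers of $1-\lambda$ become
$-1/2$ in (a) and $-1/p$ in (c). The idea for (a) is that the projection
of a star-shaped body onto a \emph{line} is always convex. So polarity
loses nothing if we only measure the distance from one vector to a
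subspace. For a Gaussian vector this bounds a high moment of the distance,
and a high moment controls the maximum over $D$.

The only geometric result we quote is the Blaschke--Santal\'o inequality
([S]; see [MeP] for a short proof by Steiner symmetrization): every
symmetric convex body $L\subset\R^d$ satisfies
\begin{equation}\label{BS}
\vol(L)\,\vol(L^\circ)\le\vol(D_d)^2 .
\end{equation}
It remains true for non-convex symmetric bodies, because passing to the
convex hull does not decrease $\vol(L)$ and does not change $L^\circ$.

\section{Main results}

We begin with projections. For $k=[\lambda n]$ we have
$n-k+1>(1-\lambda)n$, so the next theorem contains Theorem~1(a).

\begin{theorem}
Let $K\subset\R^n$ be a $p$-convex body and $1\le k\le n$. Then some
orthogonal projection $P$ of rank $k$ satisfies
$$
PD\subset 2^{1/p}\sqrt{\frac{n}{n-k+1}}\;M_K\,PK .
$$
\end{theorem}

For a subspace $F\subset\R^n$ define
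$$
\rho(x,F)=\min_{y\in F}\|x-y\|,\qquad b(F)=\max_{|x|=1}\rho(x,F).
$$
Let $P$ be the orthogonal projection with kernel $F$. Then
$\rho(x,F)\le t$ means $Px\in tPK$, so $b(F)$ is the least $t$ for which
$PD\subset tPK$. We need two lemmas. The first uses no convexity of any
kind.

\begin{lemma}
Let $K\subset\R^n$ be a body with continuous gauge, let $1\le d\le n$, and
let $g_1,\dots,g_d$ be independent standard Gaussian vectors in $\R^n$.
Then
$$
\E\,\rho\big(g_d,\spn\{g_1,\dots,g_{d-1}\}\big)^d\le\big(\E\|g_1\|\big)^d .
$$
\end{lemma}

\begin{proof}
Fix an injective linear map $H:\R^d\to\R^n$. The body $L=H^{-1}(K)$ has
gauge $\|Hw\|$. For a unit vector $\theta\in\R^d$,
$$
\rho\big(H\theta,H(\theta^\perp)\big)
=\min_{\langle w,\theta\rangle=1}\|Hw\|
=\Big(\max_{w\in L}\langle w,\theta\rangle\Big)^{-1}
=\|\theta\|_{L^\circ}^{-1}.
$$
Let $u=(u_1,\dots,u_d)$ be a uniformly distributed orthonormal basis of
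$\R^d$. Integration in polar coordinates gives
$$
\frac{\vol L^\circ}{\vol D_d}=\E_u\|u_d\|_{L^\circ}^{-d}
=\E_u\,\rho\big(Hu_d,\spn\{Hu_1,\dots,Hu_{d-1}\}\big)^d .
$$
Polar coordinates again, followed by the arithmetic--geometric mean
inequality and Jensen's inequality, give
$$
\frac{\vol L}{\vol D_d}=\E_u\,\frac1d\sum_{i=1}^d\|Hu_i\|^{-d}
\ge\E_u\prod_{i=1}^d\|Hu_i\|^{-1}
\ge\Big(\E_u\prod_{i=1}^d\|Hu_i\|\Big)^{-1}.
$$
By \eqref{BS} the product of the two volume ratios is at most $1$. Hence
$$
\E_u\,\rho\big(Hu_d,\spn\{Hu_1,\dots,Hu_{d-1}\}\big)^d
\le\E_u\prod_{i=1}^d\|Hu_i\| .
$$
Now average over the $n\times d$ matrix $H$ with independent standard
Gaussian entries, which is almost surely injective. For each fixed $u$,
the vectors $Hu_1,\dots,Hu_d$ are independent standard Gaussian vectors.
By Fubini's theorem the two sides become those of the lemma.
\end{proof}

\noindent{\it Remark.} Combining \eqref{BS} with polar integration is a
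familiar way to prove Urysohn's inequality. The point here is to do it in
the span of $d$ Gaussian vectors, where the polar volume is itself the
moment we want.

\medskip

The second lemma is a Gaussian form of the known lower bound for high
moments of a norm or quasi-norm; see Litvak, Milman and Schechtman [LMS].

\begin{lemma}
Let $K\subset\R^n$ be a $p$-convex body, $F$ a fixed subspace, $g$ a
standard Gaussian vector, and $d\ge1$. Then
$$
b(F)^d\le\big(2^{1/p-1}\sqrt{e/d}\,\big)^d\;\E\,\rho(g,F)^d .
$$
\end{lemma}

\begin{proof}
Write $q=\rho(\cdot,F)$. This function is even and positively homogeneous,
and $q^p$ is subadditive. Let $|x|=1$ and $\xi=\langle g,x\rangle$. The
reflected vector $g'=g-2\xi x$ is also standard Gaussian. Since $p\le d$,
$$
2|\xi|\,q(x)=q(g-g')\le\big(q(g)^p+q(g')^p\big)^{1/p}
\le2^{1/p}\Big(\frac{q(g)^d+q(g')^d}2\Big)^{1/d}.
$$
Taking $d$-th powers and expectations, we get
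$$
q(x)^d\,\E|\xi|^d\le2^{d(1/p-1)}\,\E\,q(g)^d .
$$
Finally, Stirling's bound $\Gamma(s)\ge\sqrt{2\pi}\,s^{s-1/2}e^{-s}$ and
the inequality $(d+1)^d\ge2d^d$ give
$\E|\xi|^d=2^{d/2}\pi^{-1/2}\,\Gamma(\frac{d+1}2)\ge(d/e)^{d/2}$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $d=n-k+1$ and $F=\spn\{g_1,\dots,g_{d-1}\}$. This is a uniformly
distributed subspace of dimension $n-k$, independent of $g_d$. Apply
Lemma~2 for fixed $F$ with $g=g_d$, average over $F$, and use Lemma~1.
We obtain
\begin{equation}\label{moment}
\big(\E\,b(F)^d\big)^{1/d}\le2^{1/p-1}\sqrt{e/d}\;\E\|g\|
\le2^{1/p-1}\sqrt{en/d}\;M_K .
\end{equation}
Since $\sqrt e<2$, some $F$ of dimension $n-k$ has
$b(F)\le2^{1/p}\sqrt{n/d}\,M_K$.
\end{proof}

The global statement, Theorem~1(b), is deduced by the same splitting of
$\R^n$ as in [LMP].

\begin{globalform}
For every $p$-convex body $K\subset\R^n$, some orthogonal operator $U$
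satisfies $D\subset2\cdot4^{1/p}M_K\,(K+UK)$.
\end{globalform}

\begin{proof}
For $n=1$ we have $D=M_KK$, so let $n\ge2$. Let $F$ be uniformly
distributed of dimension $[n/2]$. Then \eqref{moment} applies to both $F$
and $F^\perp$, each time with $d\ge n/2$. So for some $F$,
$$
b(F)+b(F^\perp)\le t:=2^{1/p}\sqrt{2e}\,M_K .
$$
Let $P_1,P_2$ be the orthogonal projections onto $F,F^\perp$, and put
$U=P_1-P_2$. Given $x\in D$, choose $y,z\in K$ with $P_1x=tP_1y$ and
$P_2x=tP_2z$. Then
$$
x=t\,\frac{y+z}2+t\,U\frac{y-z}2\in2^{1/p-1}t\,(K+UK),
$$
and $2^{1/p-1}t\le2\cdot4^{1/p}M_K$.
\end{proof}

We turn to sections. With $m=n-[\lambda n]\ge(1-\lambda)n$, the next
theorem contains Theorem~1(c).

\begin{theorem}
Let $K\subset\R^n$ be a $p$-convex body, not necessarily symmetric, and
let $1\le m\le n$. Then there is a subspace $E$ of codimension $m$ such
that
$$
|x|\le34\,(4n/m)^{1/p}\,\widetilde M_K\,\|x\|\qquad\text{for all }x\in E .
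$$
\end{theorem}

A random linear map contracts only a very small part of $K$, while each
point of $K$ gives a large homothetic copy of $K$ inside $K$. We compare
these two volumes. Averaging over $K$ before choosing the subspace goes
back to Szarek's volume ratio argument [Sz]. Homothetic copies were used
to bound diameters by Klartag [Kl]. Building on [Kl], Giannopoulos, Hioni
and Tsolomitis [GHT] obtained the factor $n/m$ for isotropic symmetric
convex bodies.

\begin{proof}
Let $\mu$ be the uniform probability measure on $K$ and
$\eps=2^{-1/p}/8$. Let $T=G/(\eps\sqrt m)$, where $G$ is an $m\times n$
matrix with independent standard Gaussian entries. For $y\ne0$, the vector
$h=Gy/|y|$ is standard Gaussian in $\R^m$. Hence $\E|Ty|\le|y|/\eps$, and
$$
\Prob\{|Ty|\le|y|\}=\Prob\{|h|\le\eps\sqrt m\}
\le e^{m/2}\,\E e^{-|h|^2/(2\eps^2)}\le(\sqrt e\,\eps)^m
<\tfrac14\,2^{-m/p}.
$$
Put $B=\{y\in K:|Ty|\le|y|\}$ and $R=4(1+1/\eps)\widetilde M_K$. By
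Fubini's theorem and Markov's inequality, the first of the conditions
$$
\mu(B)<\tfrac12\,2^{-m/p},\qquad\int\big(|y|+|Ty|\big)\,d\mu(y)\le R/2
$$
fails with probability less than $1/2$, and the second with probability at
most $1/2$. Fix $T$ of rank $m$ satisfying both, and let $E=\ker T$. By
the second condition, the set $S=\{y\in K:|y|+|Ty|\le R\}$ has
$\mu(S)\ge1/2$.

Let $x\in K\cap E$, and define $\alpha,\beta>0$ by
$\alpha^p=m/(2n)=1-\beta^p$. Then $\alpha x+\beta S\subset K$. Since
$1-s/2\ge2^{-s}$ on $[0,1]$,
$$
\mu(\alpha x+\beta S)\ge\tfrac12\,\beta^n\ge\tfrac12\,2^{-m/p}>\mu(B).
$$
So $\alpha x+\beta y\notin B$ for some $y\in S$. As $Tx=0$, this means
$|\alpha x+\beta y|<\beta|Ty|$. Therefore $\alpha|x|\le|y|+|Ty|\le R$, and
$$
|x|\le R/\alpha\le34\,(4n/m)^{1/p}\,\widetilde M_K .
$$
The theorem follows by homogeneity.
\end{proof}

\section{Additional remarks}

\noindent{\bf 1.} Most projections satisfy Theorem~2. By \eqref{moment}
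and Markov's inequality, for $s\ge1$ a uniformly distributed $P$ of rank
$k$ satisfies the inclusion, with an extra factor $s$, with probability at
least $1-(\sqrt e/(2s))^{n-k+1}$.

\medskip
\noindent{\bf 2.} Theorems 2 and 2$'$ hold for non-symmetric $p$-convex
bodies at the cost of a factor $2$. Apply them to $K\cap(-K)$, for which
$M_{K\cap(-K)}\le2M_K$.

\medskip
\noindent{\bf 3.} The factor $\sqrt{n/d}$ in Theorem~2, where $d=n-k+1$,
is optimal. Let $Q$ be an orthogonal projection of rank $d$, and take the
convex body with gauge $\max\{|Qx|,\eta|x|\}$, where $\eta>0$ is small.
Then $M_K\le\sqrt{d/n}+\eta$. If $\dim F=d-1$, the range of $Q$ contains a
unit vector $x$ orthogonal to $F$. For $y\in F$ we have
$\|x-y\|\ge\langle Q(x-y),x\rangle=1$, so $b(F)\ge1$. In particular, for
$p=1$ the bound \eqref{moment} is sharp up to the factor $\sqrt e$.

\medskip
\noindent{\bf 4.} The exponent $1/p$ in Theorem~3 is optimal. Let $Q$ have
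rank $d=m+1<n$, and take
$$
K=\{x:\ |Qx|^p+\eta^{-p}|x-Qx|^p\le1\}.
$$
Every subspace of codimension $m$ contains a unit vector from the range of
$Q$, and this vector lies in $K$. Under $\mu$, the variable $|Qx|^p$ has
the beta distribution with parameters $d/p$ and $(n-d)/p+1$. With
$j=\lceil1/p\rceil$, its $j$-th moment is
$$
\prod_{i=0}^{j-1}\frac{d/p+i}{n/p+1+i}\le\Big(\frac{d+1}n\Big)^j .
$$
H\"older's inequality now gives
$\widetilde M_K\le((m+2)/n)^{1/p}+\eta$.

\section*{References}
{\footnotesize
\begin{description}

\item[{[GHT]}] Giannopoulos, A.; Hioni, L.; Tsolomitis, A.
{\em Geometry of random sections of isotropic convex bodies.}
arXiv:1601.02254.

\item[{[G]}] Gordon, Y. {\em On Milman's inequality and random subspaces
which escape through a mesh in $\R^n$.} Lecture Notes in Math. 1317,
Springer, 1988, 84--106.

\item[{[HST]}] Hua, D. M.; Song, A.; Tudose, S.
{\em On Talagrand's convexity conjecture.} arXiv:2605.10908.

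\item[{[JL]}] Johnson, W. B.; Lindenstrauss, J. {\em Extensions of
Lipschitz mappings into a Hilbert space.} Contemp. Math. 26 (1984),
189--206.

\item[{[KPR]}] Kalton, N. J.; Peck, N. T.; Roberts, J. W.
{\em An $F$-space sampler.} London Math. Soc. Lecture Note Ser. 89,
Cambridge Univ. Press, 1984.

\item[{[Kl]}] Klartag, B. {\em A geometric inequality and a low
$M$-estimate.} Proc. Amer. Math. Soc. 132 (2004), 2619--2628.

\item[{[LMP]}] Litvak, A. E.; Milman, V. D.; Pajor, A. {\em The covering
numbers and ``low $M^*$-estimate'' for quasi-convex bodies.} Proc. Amer.
Math. Soc. 127 (1999), 1499--1507; arXiv:math/9605223.

\item[{[LMS]}] Litvak, A. E.; Milman, V. D.; Schechtman, G.
{\em Averages of norms and quasi-norms.} Math. Ann. 312 (1998), 95--124.

\item[{[MeP]}] Meyer, M.; Pajor, A. {\em On Santal\'o's inequality.}
Lecture Notes in Math. 1376, Springer, 1989, 261--263.

\item[{[M]}] Milman, V. D. {\em Almost Euclidean quotient spaces of
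subspaces of a finite-dimensional normed space.} Proc. Amer. Math. Soc. 94
(1985), 445--449.

\item[{[PT]}] Pajor, A.; Tomczak-Jaegermann, N. {\em Subspaces of small
codimension of finite-dimensional Banach spaces.} Proc. Amer. Math. Soc.
97 (1986), 637--642.

\item[{[S]}] Santal\'o, L. A. {\em Un invariante af\'{\i}n para los
cuerpos convexos del espacio de $n$ dimensiones.} Portugaliae Math. 8
(1949), 155--161.

\item[{[Sz]}] Szarek, S. J. {\em On Kashin's almost Euclidean orthogonal
decomposition of $\ell_1^n$.} Bull. Acad. Polon. Sci. S\'er. Sci. Math.
Astronom. Phys. 26 (1978), 691--694.

\end{description}
}

\end{document}
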